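\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\tilde D}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\Ly}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Minimum Action Curves for Degenerate Finsler Metrics:\\ A Short Proof via Lyapunov Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Heymann's existence theorem for minimizers of geometric actions $S(\gamma)=\int_\gamma\ell(z,dz)$, including the three criteria by which its hypothesis is verified. The method is to add to $\ell$ the differential of a Lyapunov function of the drift. It also yields minimizers of finite length at saddle points in every dimension, which the original paper obtains in the plane and leaves open otherwise. Finally, we give a short proof of Heymann's theorem that minimizers meet a separatrix first and last at critical points, with a necessary correction in the constrained case.
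\end{abstract}

\part{Results}

\section{Introduction}

\paragraph{Geometric Actions.}
Let $\ell(w,y)\geq0$ be continuous, and let it be convex and positively homogeneous in $y$. Does $S(\gamma)=\int_\gamma\ell(z,dz)$ attain its infimum among the curves that lead from a set $A_1$ to a set $A_2$? The question is delicate because $\ell(w,y)$ may vanish for some $y\neq0$, so that the action of a curve does not control its length.

\paragraph{Example: Small Noise.}
The model case is
\begin{equation}\label{l0}
 \ell_0(w,y):=|b(w)||y|-\skp{b(w)}{y}.
\end{equation}
Its minimizers are the most likely transition curves of the diffusion $dX=b(X)\,dt+\sqrt\eps\,dW$ as $\eps\to0$ \cite{FW,HV}. Here the flowlines of $b$ cost nothing, and at a root of $b$ every direction is free.

\paragraph{The Existence Theorem.}
Heymann \cite{H} answers the question in two steps.\footnote{See also the later book \cite{Hbook}. All numbering and all comparisons in this paper refer to the 2010 text \cite{H}.} His Theorem~1 reduces it to a property of single points, called having local minimizers, and his Propositions~2--4 verify this property. Nearly all the work lies in the second step. At a saddle point it requires several functions that measure arclength along flowlines. Their construction uses the stable manifold theorem, the Hartman--Grobman theorem and long perturbation estimates, and it fills Part~III of \cite{H}. We know of no other approach to these results in this generality. Here we prove both steps.

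\paragraph{The Idea.}
Replacing $\ell(w,y)$ by $\ell(w,y)+\skp{\nabla u(w)}{y}$ does not change the minimizers between two given points. If $u$ is a suitable function that increases along the flow, then the new local action is nonnegative everywhere. Near a given point $x$ it is at least $c|y|$, or at least $c|w-x||y|$ if $x$ is an equilibrium, and the direct method applies.

We ask of $u$ only the inequality $\skp{\nabla u}{b}\geq\kappa|\nabla u|^2$, whereas the functions in \cite{H} must solve the equation $\skp{\nabla f}{b}=\pm|b|$. The inequality survives sums and transport by the flow, and near a hyperbolic equilibrium it is satisfied by a quadratic form. This is what shortens the proof. The dimension plays no role, and so we also answer the question in \cite[Section~5]{H} about strong local minimizers at saddles for $n>2$.

\paragraph{Crossing a Separatrix.}
The second theorem of \cite{H} locates the first and the last point at which a minimizer meets the separatrix between two basins of attraction. We replace its first-variation computation by a comparison with one straight segment in a flow box.

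\paragraph{Earlier Work.}
From \cite{H} we keep the framework, the cutting of curves in Theorem~\ref{existence}, the dyadic comparison that gives finite length, and the observation that the way from the separatrix to an attractor is free.

Adding the differential of a strict subsolution is a standard device of weak KAM theory \cite{FS}. For Tonelli Hamiltonians on compact manifolds with hyperbolic Aubry set, smooth subsolutions were constructed by Bernard \cite{B}, with a quadratic refinement in \cite{CZ}. The relation of that theory to recurrence and to Conley's Lyapunov functions \cite{C} is discussed in \cite{FFR,BSW}. Parameterization by weighted length is used for local actions $F(w)|y|$ in \cite{MS,ZS}; see \cite{CG} for Euclidean length bounds in that case. Quadratic Lyapunov functions for hyperbolic matrices are classical \cite{OS}.

We borrow ideas from these works, but none of their results. Our tools are the Arzel\`a--Ascoli theorem, the weak lower semi-continuity of convex continuous functionals, the inverse function theorem, and the $C^1$-dependence of flows on initial values.

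\paragraph{Outline.}
Part~I states the results and proves the two theorems. Part~II proves the three criteria, using one lemma on equilibria that is proved in Part~III.

\paragraph{Notation.}
Open and closed balls are written $B_r(x)$ and $\bar B_r(x)$, and we omit the center when it is $0$. The letters $c$ and $C$ denote positive constants. We fix an open connected set $D\subset\Rn$ and a connected set $\E\subset D$ that is closed in $D$. Competing curves must lie in $\E$, so $\E=D$ is the unconstrained case.

\section{Geometric Actions}

\subsection{Curves}

Curves are oriented and unparameterized, and they lie in $D$. The class $\Gamma$ consists of the rectifiable curves. The larger class $\tG$ consists of the curves with a continuous parameterization $\varphi\colon[0,1]\to D$ that is locally absolutely continuous outside a finite set of exceptional parameters. The class $\tG(x)$ consists of $\Gamma$ and of those curves for which we can take $\frac12$ as the only exceptional parameter, with $\varphi(\frac12)=x$. Indices, as in $\Gamma_{A_1}^{A_2}$ or $\tG_{x_1}^{x_2}(x)$, restrict a class to the curves in $\E$ that start and end in the indicated sets or points.

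As in \cite{H}, we make the following standing assumption.

\medskip\noindent\textbf{Assumption ($\E$).}
\textit{For all $x\in\E$ and $\nu>0$ there is an $r>0$ such that $x$ can be joined to every $w\in\bar B_r(x)\cap\E$ by a curve in $\E$ of length at most $\nu$.}

\subsection{Actions and Drifts}

\begin{definition}
A \underline{local action} is a function $\ell\in C(D\times\Rn,[0,\infty))$ such that every $\ell(w,\cdot\,)$ is convex and positively homogeneous of degree one. Its geometric action is $S(\gamma):=\int_0^1\ell(\varphi,\varphi')\,dt$, where $\varphi$ parameterizes $\gamma\in\tG$ as above.

A vector field $b\in C^1(D,\Rn)$ is a \underline{drift} of $S$ if for every compact $K\subset D$ there is a $c>0$ with $\ell\geq c\,\ell_0$ on $K\times\Rn$, where $\ell_0$ is given by \eqref{l0}.
\end{definition}

By continuity and homogeneity, $\ell(w,y)\leq C|y|$ for $w$ in any given compact subset of $D$.

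We write $\psi(w,t)$ for the flow of $b$. Following \cite{H}, we assume that it exists for all $t\in\R$. This is achieved by multiplying $b$ by a positive $C^1$-function, which affects none of the hypotheses below.

\section{Existence of Minimizers}

\subsection{The Quasipotential}

For $A_1,A_2\subset\E$, let $P(A_1,A_2)$ be the problem of minimizing $S$ over $\Gamma_{A_1}^{A_2}$. A curve whose action equals this infimum is a \emph{strong minimizer} if it lies in $\Gamma_{A_1}^{A_2}$, and a \emph{weak minimizer} if it lies in $\tG_{A_1}^{A_2}$. For $x_1,x_2\in\E$ we set
\[ V(x_1,x_2):=\inf\big\{S(\gamma)\,\big|\,\gamma\in\Gamma_{x_1}^{x_2}\big\}. \]

\begin{lemma}\label{V}
The function $V$ is finite and continuous on $\E\times\E$, and it satisfies the triangle inequality. Moreover, $V(x_1,x_2)\leq S(\gamma)$ for all $\gamma\in\tG_{x_1}^{x_2}$.
\end{lemma}

\begin{proof}
Concatenation gives the triangle inequality. Traversing the curves of Assumption~($\E$) in both directions shows that $V(x,w)+V(w,x)\to0$ as $w\to x$ in $\E$. Hence the set $\{w\,|\,V(x,w)<\infty\}$ is nonempty, open and closed in $\E$, so it equals $\E$. The same two facts then give continuity.

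Let $\varphi$ parameterize $\gamma\in\tG_{x_1}^{x_2}$, and divide $[0,1]$ at the exceptional parameters. On each resulting interval $[t,t']$ we have $V(\varphi(t+\eps),\varphi(t'-\eps))\leq S(\varphi|_{[t,t']})$. Let $\eps\searrow0$ and sum over the intervals.
\end{proof}

\subsection{From Local to Global Minimizers}

\begin{definition}\label{locmin}
(i) A point $x\in\E$ has \underline{strong local minimizers} if there are $r,\eta>0$ and a compact $K\subset\E$ with this property: for all $x_1,x_2\in\bar B_r(x)\cap\E$, some strong minimizer of $P(x_1,x_2)$ lies in $K$ and has length at most $\eta$.

(ii) It has \underline{weak local minimizers} if there are $r>0$, $\eta\colon(0,\infty)\to[0,\infty)$ and a compact $K\subset\E$ with this property: for all $x_1,x_2\in\bar B_r(x)\cap\E$, some weak minimizer of $P(x_1,x_2)$ belongs to $\tG(x)$, lies in $K$, and has length at most $\eta(s)$ outside $\bar B_s(x)$ for every $s>0$.
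\end{definition}

\begin{theorem}[Existence Theorem; {\cite[Theorem 1]{H}}]\label{existence}
Let $A_1,A_2\subset\E$ be closed in $D$, and suppose that some minimizing sequence of $P(A_1,A_2)$ lies in a compact set $K\subset\E$. If every point of $K$ has weak (strong) local minimizers, then $P(A_1,A_2)$ has a weak (strong) minimizer.
\end{theorem}

\begin{proof}
Cover $K$ by finitely many, say $k$, of the open balls $B_r(x)$ of Definition~\ref{locmin}. Call $(p_0,\dots,p_k)\in K^{k+1}$ a \emph{chain} if $p_0\in A_1$, $p_k\in A_2$, and any two consecutive points lie in the closure of one of these balls. The chains form a compact set.

Every curve $\varphi\colon[0,1]\to K$ from $A_1$ to $A_2$ visits the points of a chain in order. Indeed, set $t_0:=0$. Given $t_i$, pick an open ball of the cover that contains $\varphi(t_i)$, and let $t_{i+1}$ be the last time at which $\varphi$ is in its closure. If $t_{i+1}<1$ then this ball cannot be picked again. Hence $t_k=1$, and we can take $p_i:=\varphi(t_i)$.

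By Lemma~\ref{V}, some chain minimizes $\sum_iV(p_{i-1},p_i)$. Applying the last paragraph to the minimizing sequence, we see that this minimum is at most the infimum of $P(A_1,A_2)$. Now concatenate weak (strong) minimizers of the problems $P(p_{i-1},p_i)$. The action of the resulting curve is at most that infimum, and by Lemma~\ref{V} it cannot be smaller.
\end{proof}

\subsection{Three Criteria}\label{criteria}

The following statements contain Propositions 2--4 of \cite{H}. Their proofs are given in Section~\ref{proofs of criteria}. The vector field $b$ is any drift of $S$, and it may be chosen differently for different points.

\begin{proposition}\label{p1}
If $x\in\E$ and $\ell(x,y)>0$ for all $y\neq0$, then $x$ has strong local minimizers.
\end{proposition}

\begin{definition}
An \underline{admissible manifold} is a compact set $M=f^{-1}(\{0\})$, where $f\in C(D,\R)$ is $C^1$ near $M$ and $\skp{\nabla f}{b}>0$ on $M$.
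\end{definition}

\begin{proposition}\label{p2}
If the flowline through $x\in\E$ meets an admissible manifold, then $x$ has strong local minimizers.
\end{proposition}

A root $x$ of $b$ is \emph{hyperbolic} if no eigenvalue of $\nabla b(x)$ has real part zero. We denote by $M_s$ and $M_u$ the sets of all $w\in D$ with $\psi(w,t)\to x$ as $t\to\infty$ and as $t\to-\infty$, respectively. We will not need to know that they are manifolds.

\begin{proposition}\label{p3}
Let $x\in\E$ be a hyperbolic root of $b$. Suppose that for at least one of the two sets $M_s\setminus\{x\}$ and $M_u\setminus\{x\}$, every flowline in it meets an admissible manifold. Then $x$ has weak local minimizers.

It has strong local minimizers if, in addition, there are $C,\delta>0$ such that for all $w$ near $x$
\begin{gather}
 w\in\E\ \Longrightarrow\ \text{some $\gamma\in\Gamma_x^w$ has length at most $C|w-x|$},\label{s1}\\
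 \ell(w,y)\leq C|w-x|^\delta|y|\quad\text{for all }y\in\Rn.\label{s2}
\end{gather}
\end{proposition}

An attractor has $M_u=\{x\}$ and a repellor has $M_s=\{x\}$, so for these the condition on the flowlines is void. This gives \cite[Proposition 4~(i)]{H}. For a saddle, \cite[Proposition 4~(ii)]{H} imposes the condition on both sets, and its conclusion on strong local minimizers requires $n=2$ besides \eqref{s1}--\eqref{s2}.

\section{Properties of Minimizers}

This section does not depend on Parts II and III, except for the final example.

\subsection{Hamiltonian Actions}

Let $H$, $H_\theta$ and $H_{\theta\theta}$ be continuous on $D\times\Rn$, with $H(\,\cdot\,,0)=0$. Suppose that for every compact $K\subset D$ there is an $m_K>0$ with $H_{\theta\theta}\geq m_KI$ on $K\times\Rn$. The class $\mathcal H_0$ consists of the actions given by
\[ \ell(w,y)=\max\big\{\skp{y}{\theta}\,\big|\,H(w,\theta)\leq0\big\} \]
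for such $H$. If $b:=H_\theta(\,\cdot\,,0)$ is $C^1$, it is called a \emph{natural drift}.\footnote{In \cite{H} it may come from any Hamiltonian with $H(\,\cdot\,,0)\leq0$ that induces $S$. This is no more general: $H(w,0)<0$ would force $\ell(w,y)>0$ for all $y\neq0$, which Lemma~\ref{twosided} excludes.} A point $w$ is \emph{critical} if $\ell(w,\cdot\,)\equiv0$. The lower bound in the next lemma is also found in \cite[Lemma 9]{H}.

\begin{lemma}\label{twosided}
Let $S\in\mathcal H_0$ have the natural drift $b$, and let $K\subset D$ be compact. Then $c\,\ell_0\leq\ell\leq C\ell_0$ on $K\times\Rn$. In particular, the critical points are the roots of $b$, and flowline segments have zero action.
\end{lemma}

\begin{proof}
Let $R:=\max_K|b|$, and pick $\Lambda\geq2$ with $H_{\theta\theta}\leq\Lambda I$ on $K\times\bar B_R$. For $w\in K$ and $\mu>0$, the set $\{\theta\,|\,\skp{b(w)}{\theta}+\frac\mu2|\theta|^2\leq0\}$ is the closed ball with center $-b(w)/\mu$ and radius $|b(w)|/\mu$. The maximum of $\skp{y}{\cdot\,}$ on it is $\ell_0(w,y)/\mu$. By Taylor's formula, $\{H(w,\cdot\,)\leq0\}$ is contained in the ball for $\mu=m_K$. It contains the ball for $\mu=\Lambda$, since that ball lies in $\bar B_R$.
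\end{proof}

\subsection{Where Minimizers Meet a Separatrix}

\begin{theorem}[cf.\ {\cite[Theorem 2]{H}}]\label{separatrix}
Let $S\in\mathcal H_0$ have the natural drift $b$. Let $x_1\neq x_2$ be attractors of $b$ with open basins $G_1,G_2$, and let $X:=\partial G_1\cap\partial G_2\cap D$ lie in the interior of $\E$. Assume that
\begin{equation}\label{forward}
 \psi(w,t)\in\E\qquad\text{for all }w\in G_2\cap\E\text{ and }t\geq0,
\end{equation}
which is automatic if $\E=D$. Let $A_1\subset G_1\cap\E$ and $x_2\in A_2\subset G_2\cap\E$. If $\gamma^\star\subset G_1\cup G_2\cup X$ is a weak minimizer of $P(A_1,A_2)$, then its first and its last point on $X$ are critical.
\end{theorem}

Unlike \cite{H}, we need no derivatives of $H$ in the space variable beyond $b\in C^1$. Condition \eqref{forward} is not stated in \cite{H}, but the proof there also follows flowlines to $x_2$ within $\E$. The example below shows that the condition cannot be dropped.

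\begin{proof}
Let $\varphi$ parameterize $\gamma^\star$. The set $X$ is flow-invariant, closed in $D$, and disjoint from $G_1\cup G_2$. By connectedness $\varphi$ meets it, first at a time $t_1>0$ and last at a time $t_2<1$.

By \eqref{forward} and Lemmas \ref{V} and \ref{twosided}, $V(\,\cdot\,,x_2)$ vanishes on $G_2\cap\E$, and hence by continuity on $X$. Since $S(\gamma^\star)\leq V(\varphi(0),x_2)\leq S(\varphi|_{[0,t]})+V(\varphi(t),x_2)$, it follows that
\begin{equation}\label{tail}
 S(\varphi|_{[t,1]})\leq V(\varphi(t),z')\qquad\text{for all }t\in[0,1]\text{ and }z'\in X.
\end{equation}

\emph{A flow box.} Let $z$ be $\varphi(t_1)$ or $\varphi(t_2)$, and suppose that $b(z)\neq0$. For $\xi=(s,q)\in\R\times b(z)^\perp$ set $\Psi(\xi):=\psi(z+q,s)$. For small $L>0$, this is a $C^1$-diffeomorphism from a neighborhood of $\{|\xi|\leq L\}$ onto a neighborhood of $z$ contained in $\E$. It maps the $s$-axis into $X$, and $P:=\nabla\Psi(\xi)$ maps $e:=(1,0)$ to $b(\Psi(\xi))$. With $\hat v:=v/|v|$ we have
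\[
 \ell_0(\Psi(\xi),Pv)=\tfrac12|Pe||Pv|\,\big|\widehat{Pe}-\widehat{Pv}\big|^2,
 \qquad
 \lambda(v):=|v|-\skp{e}{v}=\tfrac12|v||e-\hat v|^2.
\]
The map $v\mapsto\widehat{Pv}$ of the unit sphere and its inverse are Lipschitz with constant $2|P||P^{-1}|$. So Lemma~\ref{twosided} gives
\[ c\lambda(v)\leq\ell(\Psi(\xi),Pv)\leq C\lambda(v)\qquad\text{for }|\xi|\leq L. \]
In these coordinates the segment from $\xi$ to $\xi'$ thus has action at most $C\lambda(\xi'-\xi)$. Since $\lambda$ is convex and homogeneous, every curve from $\xi$ to $\xi'$ in the box has action at least $c\lambda(\xi'-\xi)$. (Exceptional parameters are treated as in Lemma~\ref{V}.)

\emph{The last point.} Let $z=\varphi(t_2)$. By \eqref{tail}, $S(\varphi|_{[t_2,1]})=0$. For $t$ slightly larger than $t_2$, the coordinates $\xi$ of $\varphi(t)$ therefore satisfy $\lambda(\xi)=0$. So $\xi$ lies on the $s$-axis and $\varphi(t)\in X$, a contradiction.

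\emph{The first point.} Let $z=\varphi(t_1)$. For $t$ slightly smaller than $t_1$, the coordinates $\xi=(s,q)$ of $\varphi(t)$ satisfy $q\neq0$ and $|\xi|\leq L/2$. Using \eqref{tail} with $z'=\Psi(Le)$, we find
\[
 c\,\frac{|q|^2}{2|\xi|}\leq c\lambda(-\xi)\leq S(\varphi|_{[t,t_1]})\leq C\lambda(Le-\xi)\leq C\,\frac{|q|^2}{L}.
\]
Hence $|\xi|\geq cL/(2C)$, which is impossible as $t\nearrow t_1$.
\end{proof}

\paragraph{Example.}
On $D=\R^2$ let $U(w):=\frac14(w_1^2-1)^2+\frac12w_2^2$ and $b:=-\nabla U$. Let $\ell:=\ell_0$, which is induced by $H=\skp{b}{\theta}+\frac12|\theta|^2$. The attractors are $(\pm1,0)$, and the only critical point on $X=\{w_1=0\}$ is the origin. Take $A_1:=\{(-1,6)\}$, $A_2:=\{(1,0)\}$ and
\[ \E:=\big\{|w_1|\leq\tfrac12\big\}\cup\big([-1,1]\times\{6\}\big)\cup\big(\{1\}\times[0,6]\big). \]
Since $\ell(w,y)\geq2\skp{\nabla U(w)}{y}$, minimizing sequences are bounded. The three roots of $b$ are hyperbolic, and every nonconstant flowline meets a regular level set of $U$, which is admissible. So Theorem~\ref{existence} and Propositions \ref{p2}--\ref{p3} provide a minimizer.

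The path along the two segments costs at most $28$: the first has length $2$ and $|b|\leq7$ on it, and the second follows the flow. A competitor through the origin must afterwards visit $(1,6)$, at a cost of at least $2(U(1,6)-U(0,0))>35$. Thus the minimizer meets $X$ only at non-critical points, although all hypotheses of Theorem~\ref{separatrix} except \eqref{forward} hold.\hfill$\square$

\section{Conclusions}

The existence theory of \cite{H} follows from one change of the local action and one application of the direct method. For $S\in\mathcal H_0$ with a natural drift and $\E=D$, condition \eqref{s1} is trivial, and \eqref{s2} holds at every root of $b$ by Lemma~\ref{twosided}. In this setting the criteria therefore yield minimizers of finite length in every dimension.

\paragraph{Open Problems.}
Our criteria do not cover non-hyperbolic equilibria. The question of \cite{H} about points on closed chains of flowlines is also not addressed here.

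\part{Proofs}

\section{Proof of the Criteria}

\subsection{The Direct Method}

This subsection makes no use of a drift. We read $|w|^0$ as $1$ for all $w$.

\begin{lemma}\label{direct}
Let $x\in\E$, $p\in\{0,1\}$ and $u\in C^1(D,\R)$. Suppose that
\[ \hat\ell(w,y):=\ell(w,y)+\skp{\nabla u(w)}{y} \]
is nonnegative on $D\times\Rn$, and that $\hat\ell(w,y)\geq c|w-x|^p|y|$ for all $w$ near $x$ and all $y$. Then $x$ has weak local minimizers. If $p=0$, or if \eqref{s1}--\eqref{s2} hold, then it has strong local minimizers.
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to $u=0$.}
The function $\hat\ell$ is a local action. Its geometric action on $\tG_{x_1}^{x_2}$ is $S+u(x_2)-u(x_1)$, where at exceptional parameters we use monotone convergence. So $\hat\ell$ and $\ell$ have the same minimizers between any two points. Condition \eqref{s2} passes to $\hat\ell$ because
\[ \hat\ell(w,y)\leq\hat\ell(w,y)+\hat\ell(w,-y)=\ell(w,y)+\ell(w,-y). \]
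We may thus assume that $u=0$, that $x=0$, and that
\begin{equation}\label{coercive}
 \ell(w,y)\geq c|w|^p|y|\qquad\text{for }w\in\bar B_\rho\subset D,
\end{equation}
where $\rho>0$ is as small as we wish. Let $K:=\bar B_\rho\cap\E$.

\medskip\noindent\emph{Step 2: Confinement.}
By \eqref{coercive}, a curve that starts in $\bar B_{\rho/2}$ and leaves $\bar B_\rho$ has action at least $\sigma:=c(\rho/2)^{p+1}$. By Lemma~\ref{V} there is an $r\in(0,\rho/2]$ such that $V(x_1,x_2)<\sigma$ for all $x_1,x_2\in\bar B_r\cap\E$. Fix two such points, and a minimizing sequence $(\gamma_j)$ of $P(x_1,x_2)$ with $S(\gamma_j)<\sigma$. Then $\gamma_j\subset K$ and $\int_{\gamma_j}|z|^p|dz|\leq\sigma/c$.

\medskip\noindent\emph{Step 3: Passing to the limit.}
Start from the constant-speed parameterization $\phi$ of $\gamma_j$ on $[0,1]$, and take a multiple of $\int_0^t(1+|\phi|^p|\phi'|)$ as the new parameter. This gives Lipschitz parameterizations $\varphi_j\colon[0,1]\to K$ with
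\begin{equation}\label{speed}
 |\varphi_j|^p|\varphi_j'|\leq1+\sigma/c\quad\text{a.e.}
\end{equation}
The map $\Phi(w):=|w|^pw$ is a homeomorphism of $\Rn$, and it is $C^1$ with $|\nabla\Phi(w)|\leq2|w|^p$. So the functions $\Phi\circ\varphi_j$ are uniformly Lipschitz, and by Arzel\`a--Ascoli a subsequence converges uniformly. Applying $\Phi^{-1}$, we may assume that $\varphi_j$ converges uniformly to some continuous $\varphi\colon[0,1]\to K$.

Let $J$ be a finite union of compact intervals on which $|\varphi|^p>0$. By \eqref{speed}, the $\varphi_j'$ are uniformly bounded on $J$ for large $j$. Hence $\varphi$ is Lipschitz on these intervals, and $\varphi_j'\rightharpoonup\varphi'$ in $L^2(J)$. The functional $v\mapsto\int_J\ell(\varphi,v)$ is convex and continuous on $L^2(J)$, and $\ell$ is uniformly continuous on compact sets. Therefore
\begin{equation}\label{lsc}
 \int_J\ell(\varphi,\varphi')\leq\liminf_{j}\int_J\ell(\varphi,\varphi_j')
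 =\liminf_{j}\int_J\ell(\varphi_j,\varphi_j')\leq V(x_1,x_2).
\end{equation}

If $p=0$ or if $\varphi$ has no zero, let $\gamma^\star\in\Gamma$ be the curve given by $\varphi$, and take $J=[0,1]$. Otherwise let $a\leq a'$ be the first and the last zero of $\varphi$, let $\gamma^\star\in\tG(0)$ be $\varphi|_{[0,a]}$ followed by $\varphi|_{[a',1]}$, and let $J$ exhaust $[0,a)\cup(a',1]$. In both cases \eqref{lsc} and Lemma~\ref{V} give $S(\gamma^\star)=V(x_1,x_2)$.

By \eqref{coercive} we have $\int_{\gamma^\star}|z|^p|dz|\leq\sigma/c$. This proves Definition~\ref{locmin}~(ii) with $\eta(s)=\sigma/(cs^p)$. For $p=0$ it also proves Definition~\ref{locmin}~(i).

\medskip\noindent\emph{Step 4: Finite length.}
Let $p=1$, and assume \eqref{s1}--\eqref{s2}. Joining two points through $0$ by the curves of \eqref{s1} shows, if $\rho$ was chosen small enough, that
\[ V(w_1,w_2)\leq C's^{1+\delta}\qquad\text{for all }s\in(0,\rho]\text{ and }w_1,w_2\in\bar B_s\cap\E. \]
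If $\gamma^\star$ meets $\bar B_s$, consider its arc from its first point $w_1$ in $\bar B_s$ to its last point $w_2$ in $\bar B_s$. This arc has action $V(w_1,w_2)$, since otherwise Lemma~\ref{V} would give $V(x_1,x_2)<S(\gamma^\star)$. By \eqref{coercive}, the length of $\gamma^\star$ in the shell $\bar B_s\setminus\bar B_{s/2}$ is therefore at most
\[ \frac{C's^{1+\delta}}{cs/2}=\frac{2C'}{c}\,s^\delta. \]
Summing over $s=2^{-k}\rho$, $k\geq0$, we get
\[ \int_{\gamma^\star}|dz|\leq\frac{2C'\rho^\delta}{c(1-2^{-\delta})}=:\eta. \]
As $\gamma^\star$ is continuous at its one possible exceptional parameter, it is rectifiable with length at most $\eta$. This bound does not depend on $x_1$ and $x_2$.
\end{proof}

\subsection{Lyapunov Functions}

It remains to find the function $u$. We write $\dot u:=\skp{\nabla u}{b}$ for the derivative along the flow.

\begin{definition}
Let $\Ly$ be the set of all $u\in C^1(D,\R)$ such that $\nabla u$ has compact support in $D$ and
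\[ \dot u\geq\kappa|\nabla u|^2\quad\text{on $D$, for some }\kappa>0. \]
Let $T$ be the set of all $w\in D$ such that $\dot u(w)>0$ for some $u\in\Ly$.
\end{definition}

The set $\Ly$ is closed under positive multiples. It is also closed under sums, because $|v+v'|^2\leq2|v|^2+2|v'|^2$.

\begin{lemma}\label{tilt}
Let $b$ be a drift of $S$, and let $u\in\Ly$. Then there are $a,c>0$ such that $\hat\ell(w,y):=\ell(w,y)+a\skp{\nabla u(w)}{y}$ satisfies
\[ \hat\ell(w,y)\geq0\quad\text{and}\quad|b(w)|\,\hat\ell(w,y)\geq c\,\dot u(w)|y|\qquad\text{on }D\times\Rn. \]
\end{lemma}

\begin{proof}
Replacing $u$ by $\kappa u$, we may assume that $\kappa=1$. Then
\[ |b|^2-|b-\nabla u|^2=2\dot u-|\nabla u|^2\geq\dot u\geq0, \]
so $g:=|b|-|b-\nabla u|$ satisfies $g\geq0$ and $2|b|g\geq\dot u$. Choose $a>0$ with $\ell\geq a\ell_0$ over the support of $\nabla u$. There we have
\[ \hat\ell\geq a\big(|b||y|-\skp{b-\nabla u}{y}\big)\geq ag|y|. \]
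Elsewhere $g=0$ and $\hat\ell=\ell$, so $\hat\ell\geq ag|y|$ holds as well.
\end{proof}

\begin{lemma}\label{T}
(i) The set $T$ is open. For every compact $Z\subset T$ there is a $u\in\Ly$ with $\dot u>0$ on $Z$.\\
(ii) The set $T$ is invariant under the flow.\\
(iii) The set $T$ contains every admissible manifold.
\end{lemma}

\begin{proof}
(i) The sets $\{\dot u>0\}$, $u\in\Ly$, are open. Cover $Z$ by finitely many of them and add the corresponding functions.

(ii) Let $u\in\Ly$, $t\in\R$ and $v:=u(\psi(\,\cdot\,,t))$. Then $\dot v(w)=\dot u(\psi(w,t))$. Since $\psi(\,\cdot\,,t)$ is a $C^1$-diffeomorphism of $D$, the gradient $\nabla v$ has compact support, and $|\nabla v(w)|\leq C|\nabla u(\psi(w,t))|$. So $v\in\Ly$, and thus $\psi(w,t)\in T$ implies $w\in T$.

(iii) Let $M=f^{-1}(\{0\})$ be admissible. Choose a compact neighborhood $N\subset D$ of $M$ near which $f$ is $C^1$ with $\dot f>0$, and an $\eps>0$ with $|f|>\eps$ on $\partial N$. Let $\chi\in C^1(\R)$ be non-decreasing, with $\chi'(0)>0$ and $\chi(t)=\sgn t$ for $|t|\geq\eps$. Define
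\[ u:=\chi\circ f\ \text{ on }N,\qquad u:=\sgn f\ \text{ on }D\setminus N. \]
The two formulas agree near $\partial N$, and $\sgn f$ is locally constant outside $M$. So $u$ is $C^1$, with $\nabla u=\chi'(f)\nabla f$ on $N$ and $\nabla u=0$ elsewhere. On $N$ the functions $\chi'(f)$ and $\nabla f$ are bounded, and $\dot f$ has a positive minimum. Hence $\dot u=\chi'(f)\dot f\geq\kappa|\nabla u|^2$ there for some $\kappa>0$. Thus $u\in\Ly$, and $\dot u>0$ on $M$.
\end{proof}

\begin{lemma}\label{equilibrium}
Let $x$ be a hyperbolic root of $b$ with $M_u\setminus\{x\}\subset T$ or $M_s\setminus\{x\}\subset T$. Then there is a $u\in\Ly$ with $\dot u(w)\geq c|w-x|^2$ for all $w$ near $x$.
\end{lemma}

\begin{proof}
See Part III.
\end{proof}

\subsection{Proof of Propositions \ref{p1}--\ref{p3}}\label{proofs of criteria}

\begin{proof}[Proof of Proposition \ref{p1}]
By continuity and homogeneity, $\ell(w,y)\geq c|y|$ for $w$ near $x$. Apply Lemma~\ref{direct} with $u=0$ and $p=0$.
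\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
By Lemma~\ref{T} we have $x\in T$, so $\dot u(x)>0$ for some $u\in\Ly$. Lemma~\ref{tilt} gives $\hat\ell\geq0$ everywhere and $\hat\ell(w,y)\geq c|y|$ near $x$. Apply Lemma~\ref{direct} to $au$ with $p=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
By Lemma~\ref{T} we can take $u$ from Lemma~\ref{equilibrium}. Since $|b(w)|\leq C|w-x|$ near $x$, Lemma~\ref{tilt} gives $\hat\ell\geq0$ everywhere and $\hat\ell(w,y)\geq c|w-x||y|$ near $x$. Apply Lemma~\ref{direct} to $au$ with $p=1$.
\end{proof}

\begin{remark}
In Lemma~\ref{equilibrium}, $T$ contains a punctured neighborhood of $x$, and so by invariance all of $(M_s\cup M_u)\setminus\{x\}$. The proof of Proposition~\ref{p2} uses only membership in $T$. Hence the points of $\E$ in the punctured basin of a hyperbolic attractor or repellor have strong local minimizers, which is \cite[Corollary 1]{H}.
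\end{remark}

\part{The Lemma on Equilibria}

\section{Proof of Lemma \ref{equilibrium}}

Let $x=0$. Replacing $b$ by $-b$ turns $\Ly$ into $-\Ly$, preserves $T$ and the assertion, and exchanges $M_s$ and $M_u$. We may therefore assume that $M_u\setminus\{0\}\subset T$. We will cut off a function of a quadratic form in such a way that the cutoff does harm only inside $T$, where Lemma~\ref{T}~(i) repairs it.

\medskip\noindent\emph{Step 1: A quadratic form.}
Let $A:=\nabla b(0)$, and write $w=w_-+w_+$ according to the stable and unstable subspaces of $A$. The quadratic form
\[ Q(w):=4\int_0^\infty\big(|e^{-tA}w_+|^2-|e^{tA}w_-|^2\big)\,dt \]
satisfies $\skp{\nabla Q(w)}{Aw}=4(|w_+|^2+|w_-|^2)\geq2|w|^2$. Since $b(w)=Aw+o(|w|)$, there is a ball $\bar B_\rho\subset D$ on which
\begin{equation}\label{Q}
 \dot Q(w)\geq|w|^2.
\end{equation}
Consequently, \emph{a forward or backward half-orbit that stays in $\bar B_\rho$ converges to $0$.} Indeed, along it $|\psi(w,t)|^2$ is Lipschitz in $t$, and it is integrable by \eqref{Q} because $Q$ is bounded on $\bar B_\rho$.

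\medskip\noindent\emph{Step 2: There is an $s\in(0,\rho)$ such that $T$ contains all $w$ with $0<|w|\leq s$ and $Q(w)\geq0$.}
Otherwise there are nonzero points $w_j\to0$ in $B_\rho\setminus T$ with $Q(w_j)\geq0$. The forward orbit of $w_j$ cannot stay in $\bar B_\rho$, since along it $Q$ would increase strictly from a nonnegative value and yet tend to $0$. Let $z_j=\psi(w_j,t_j)$ be its first point on $\partial B_\rho$. As $w_j\to0$ and $b(0)=0$, we have $t_j\to\infty$.

Pass to a subsequence with $z_j\to z\in\partial B_\rho$. For every $t\geq0$,
\[ \psi(z,-t)=\lim_{j\to\infty}\psi(w_j,t_j-t)\in\bar B_\rho. \]
By Step 1, $z\in M_u\setminus\{0\}\subset T$. Since $T$ is open and invariant, it contains $z_j$ and hence $w_j$ for large $j$, a contradiction.

\medskip\noindent\emph{Step 3: Cutting off.}
Since $T$ is open, Step 2 and compactness give an $\eps>0$ such that
\[ Z:=\big\{w\,\big|\,s/2\leq|w|\leq s,\ Q(w)\geq-\eps\big\}\subset T. \]
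By Lemma~\ref{T}~(i) there is a $u_0\in\Ly$ with $\dot u_0>0$ on $Z$. Let $\zeta$ be a $C^1$-function that equals $1$ on $\bar B_{s/2}$ and has support in $B_s$. Define the $C^1$-functions
\[ v:=\zeta\cdot\max\{Q+\eps,0\}^2,\qquad u:=v+Cu_0, \]
where $C$ is so large that $\dot u\geq1$ on the compact set $Z$. The gradient of $u$ has compact support, and on $Z$ we have $\dot u\geq\kappa|\nabla u|^2$ for small $\kappa>0$.

Outside $Z$ we have $\nabla v=h\nabla Q$, where $h:=2\max\{Q+\eps,0\}$ on $B_{s/2}$ and $h:=0$ elsewhere. Since $h$ is bounded and $\nabla Q$ is linear, \eqref{Q} gives
\[ \dot v\geq h|w|^2\geq\kappa|\nabla v|^2\qquad\text{on }D\setminus Z \]
for small $\kappa>0$. Adding $Cu_0\in\Ly$ preserves an inequality of this form, and so $u\in\Ly$. Finally, $h\geq\eps$ near $0$, and there $\dot u\geq\dot v\geq\eps|w|^2$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{B} P.~Bernard, \emph{Smooth critical sub-solutions of the Hamilton--Jacobi equation}, arXiv:math/0512017.

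\bibitem{BSW} O.~Bernardi, M.~Sensi and J.~Wiseman, \emph{Recurrent sets and Lyapunov functions: from topological dynamics to weak KAM theory}, arXiv:2611.27887.

\bibitem{CZ} Q.~Chen and Z.-X.~Zhu, \emph{Hyperbolic periodic orbits and optimal $1/t$ convergence of the Lax--Oleinik semigroup}, arXiv:2611.03505.

\bibitem{C} C.~Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series 38, Amer.\ Math.\ Soc., 1978.

\bibitem{CG} R.~Cristoferi and G.~Gravina, \emph{Sharp interface limit of a multi-phase transitions model under nonisothermal conditions}, arXiv:2001.06852.

\bibitem{FFR} A.~Fathi, A.~Figalli and L.~Rifford, \emph{On the Hausdorff dimension of the Mather quotient}, arXiv:0711.1359.

\bibitem{FS} A.~Fathi and A.~Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent.\ Math.\ 155 (2004), 363--388.

\bibitem{FW} M.~I.~Freidlin and A.~D.~Wentzell, \emph{Random Perturbations of Dynamical Systems}, 2nd ed., Springer, 1998.

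\bibitem{H} M.~Heymann, \emph{Existence and properties of minimum action curves for degenerate Finsler metrics}, arXiv:1004.4873 (2010).

\bibitem{Hbook} M.~Heymann, \emph{Minimum Action Curves in Degenerate Finsler Metrics: Existence and Properties}, Lecture Notes in Mathematics 2134, Springer, 2015.

\bibitem{HV} M.~Heymann and E.~Vanden-Eijnden, \emph{The geometric minimum action method: a least action principle on the space of curves}, Comm.\ Pure Appl.\ Math.\ 61 (2008), 1052--1117.

\bibitem{MS} A.~Monteil and F.~Santambrogio, \emph{Metric methods for heteroclinic connections}, arXiv:1602.05487.

\bibitem{OS} A.~Ostrowski and H.~Schneider, \emph{Some theorems on the inertia of general matrices}, J.\ Math.\ Anal.\ Appl.\ 4 (1962), 72--84.

\bibitem{ZS} A.~Zuniga and P.~Sternberg, \emph{On the heteroclinic connection problem for multi-well gradient systems}, arXiv:1604.03645.

\end{thebibliography}

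\end{document}
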